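\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\ep{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\uns{\underline{s}}
\newcommand\um{\underline{m}}
\newcommand\uw{\underline{w}}
\newcommand\uphi{\underline{\phi}}
\newcommand\upsi{\underline{\psi}}
\newcommand\zone[2]{\langle #1,#2\rangle}

\begin{document}

\title[Co-existence zone in a shifting climate]
{Co-existence zone and front positions for a predator-prey system in a shifting climate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
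We study a predator-prey system in which the habitat of the prey recedes at a constant speed, and dispersal is either nonlocal or local. Without any restriction on the dispersal and predation rates, we determine which species survive, critical speeds included, and we prove convergence to the co-existence state when both do. This settles a question of Choi, Giletti and Guo. We then locate the two invasion fronts up to a bounded error, under an optimal integrability condition on the environment. The prey has the logarithmic Bramson delay. The predator has its own Bramson delay if it is the slower species, and stays within bounded distance of the prey front if it is the faster one. If the two speeds are equal, it lags by an explicit multiple of $t^{1/3}$. We also obtain the forced waves of front type and of mixed front-pulse type in their whole range of existence.
\end{abstract}

\maketitle

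\section{Introduction}

A population whose habitat is displaced by climate change has to move in order to survive. A predator faces a second constraint, since it can only live where its prey does. The aim of this paper is to describe as precisely as possible the region in which both constraints are met.

For a single species, climate change is usually represented by a growth rate depending on the variable $x-st$, where $s>0$ is the speed of the shift. The species then survives if its spreading speed in the favorable environment exceeds $s$ and the favorable region is large enough. See \cite{bdnz} for a bounded favorable region, \cite{lbsf} for a half-line, and \cite{lwz} for nonlocal dispersal. In a homogeneous medium much more is known: the Fisher-KPP front is located at $ct-\frac{3}{2\ld}\ln t+O(1)$, where $c$ and $\ld$ are the speed and the decay rate of the slowest traveling wave. This is due to Bramson \cite{bramson}. A PDE proof is given in \cite{hnrr}, nonlocal dispersal is treated in \cite{graham}, and shifting environments in \cite{lamwu}.

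Predator-prey systems have no comparison principle, and their theory is less advanced. With local diffusion, spreading speeds were found in \cite{dgm,dggs,dj}, and in \cite{lamlee,jin} for shifting environments. Both \cite{lamlee} and \cite{jin} record the analogue of Bramson's correction for such systems as an open problem.

We consider the model of Choi, Giletti and Guo \cite{cgg},
\begin{equation}\label{pp}
\begin{cases}
u_t=\cL_1u+r_1u\,[\alpha(x-st)-u-av], & x\in\R,\ t>0,\\
v_t=\cL_2v+r_2v\,[-1+bu-v], & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $u$ is the prey, $v$ is the predator, and $s,r_1,r_2,a,b$ are positive constants. With $d_1,d_2>0$, we take either
\[
\cL_iw=d_i(J_i*w-w),\ i=1,2\quad\text{(nonlocal case)},\qquad\text{or}\qquad
\cL_iw=d_iw_{xx},\ i=1,2\quad\text{(local case)}.
\]
The standing hypotheses are those of \cite{cgg}:
\begin{enumerate}
\item[(J)] each $J_i$ is an even, continuous, compactly supported probability density;
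\item[($\alpha$)] $\alpha$ is continuous and nondecreasing, with $-\infty<\alpha(-\infty)<0$ and $\alpha(\infty)=1$.
\end{enumerate}

In the local case, it is proved in \cite{cgg} that solutions tend to the co-existence state in every frame that moves faster than the climate and more slowly than both species. In the nonlocal case the compactness argument behind this result is not available. Persistence was obtained in \cite{cgg} for $ab<1$ and a smaller range of frames, and the general case was left open. Zhao and Yuan \cite{zy} proved persistence in the whole range of frames, for $C^1$ kernels and $\alpha$ with bounded continuous derivative, by recovering compactness from the conditions
\[
d_1>r_1\max\{1,-\alpha(-\infty)\}+k,\qquad d_2>r_2(b-1)+k,\qquad k:=\tfrac12[r_1a+r_2b(b-1)].
\]
Tao, Li, Ruan and Xu \cite{tlrx} allow small dispersal rates, for a positive $\alpha$, weak predation and a faster prey. They find the speed of the prey and an upper bound for that of the predator. Forced waves for a related nonlocal system of three species are studied in \cite{ghw}.

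\section{Main results}\label{sec:results}

We always assume (J), ($\alpha$) and
\[
b>1,
\]
without which the predator cannot grow at all. Every statement below holds in both the nonlocal and the local case. Let $H_i(\ld):=d_i(\int_\R J_i(y)e^{\ld y}dy-1)$ in the former and $H_i(\ld):=d_i\ld^2$ in the latter. The maximal speeds of the prey and of the predator are
\[
s^*:=\min_{\ld>0}\frac{H_1(\ld)+r_1}{\ld},\qquad
s_*:=\min_{\ld>0}\frac{H_2(\ld)+r_2(b-1)}{\ld}.
\]
We denote the respective minimizers by $\ld^*$ and $\ld_*$, and set
\[
\uns:=\min\{s^*,s_*\},\qquad (u_*,v_*):=\Big(\frac{1+a}{1+ab},\frac{b-1}{1+ab}\Big).
\]

\subsection{Forced waves}
A forced wave is a positive solution $(u,v)=(\phi,\psi)(x-st)$ of \eqref{pp} whose profile vanishes at $-\infty$. Thus
\begin{equation}\label{tws}
\begin{cases}
-s\phi'=\cL_1\phi+r_1\phi\,[\alpha-\phi-a\psi],\\
-s\psi'=\cL_2\psi+r_2\psi\,[-1+b\phi-\psi],
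\end{cases}
\qquad (\phi,\psi)(-\infty)=(0,0).
\end{equation}
It is of \emph{front type} if $(\phi,\psi)(\infty)=(u_*,v_*)$, and of \emph{mixed front-pulse type} if $(\phi,\psi)(\infty)=(1,0)$.

\begin{theorem}\label{th:front}
A forced wave of front type exists for all $a>0$, $b>1$ and $s>0$.
\end{theorem}

\begin{theorem}\label{th:mixed}
A forced wave of mixed front-pulse type exists if and only if $s\ge s_*$. In that case there are uncountably many.
\end{theorem}

In \cite{cgg}, the first existence result requires $ab<1$, and the second requires $1-\alpha$ to decay exponentially.

\subsection{Spreading behaviours}
In the next two theorems, $(u,v)$ is the solution of \eqref{pp} whose initial data $u_0,v_0$ are continuous, compactly supported and both nontrivial, with $0\le u_0\le1$ and $0\le v_0\le b-1$. These bounds are preserved in time.

Given two curves $p(t)$ and $q(t)$, possibly infinite, we say that $w\to w_\infty$ \emph{on} $\zone pq$ if
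\[
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{p(t)+R\le x\le q(t)-R}|w(x,t)-w_\infty|=0 .
\]
Only layers of bounded width around the two curves are thus excluded. We also set
\[
m^*(t):=s^*t-\frac{3}{2\ld^*}\ln t,\qquad m_*(t):=s_*t-\frac{3}{2\ld_*}\ln t .
\]

\begin{theorem}\label{th:spread}
We have $(u,v)\to(0,0)$ on $\zone{-\infty}{st}$ and on $\zone{m^*}{\infty}$. Moreover:
\begin{enumerate}
\item[(i)] If $s\ge s^*$, then $u$ and $v$ tend to $0$ uniformly in $\R$.
\item[(ii)] If $s_*\le s<s^*$, then $v\to0$ uniformly in $\R$, and $u\to1$ on $\zone{st}{ct}$ for every $c\in(s,s^*)$.
\item[(iii)] If $s<\uns$, then $(u,v)\to(u_*,v_*)$ on $\zone{st}{ct}$ for every $c\in(s,\uns)$.
\end{enumerate}
\end{theorem}

Item (iii) answers the question of \cite{cgg} with no additional hypothesis. Items (i) and (ii) add the critical cases $s=s^*$ and $s=s_*$ to the results of that paper. Hence the prey survives if and only if $s<s^*$, and the predator if and only if $s<\uns$.

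\subsection{Position of the fronts}
Our principal result identifies the right end of the co-existence zone up to a bounded error. Define
\[
\um(t):=
\begin{cases}
m_*(t), & \text{if } s_*<s^*,\\[3pt]
m^*(t)-\Big(\dfrac{3\pi^2H_2''(\ld_*)}{2\ld_*}\,t\Big)^{1/3}, & \text{if } s_*=s^*,\\[8pt]
m^*(t), & \text{if } s_*>s^*.
\end{cases}
\]

\begin{theorem}\label{th:sharp}
Assume that $s<s^*$ and
\begin{equation}\label{int}
\int_0^\infty[1-\alpha(z)]\,dz<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If $s\ge s_*$, then $(u,v)\to(1,0)$ on $\zone{st}{m^*}$.
\item[(ii)] If $s<s_*$, then
\[
(u,v)\to(u_*,v_*)\ \text{ on }\zone{st}{\um},\qquad v\to0\ \text{ on }\zone{\um}{\infty}.
\]
If in addition $s_*\le s^*$, then $(u,v)\to(1,0)$ on $\zone{\um}{m^*}$.
\end{enumerate}
Condition \eqref{int} is necessary: if it fails, then $\sup_{x\ge m^*(t)-R}u(x,t)\to0$ as $t\to\infty$ for every $R$.
\end{theorem}

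In particular, if $s<\uns$ and \eqref{int} holds, then for every level $0<\delta<\min\{u_*,v_*\}$,
\[
\sup\{x:u(x,t)\ge\delta\}=m^*(t)+O(1),\qquad \sup\{x:v(x,t)\ge\delta\}=\um(t)+O(1).
\]
The gap between the fronts is therefore of order $t$, of order $t^{1/3}$, or bounded, according as $s_*<s^*$, $s_*=s^*$ or $s_*>s^*$. To our knowledge this is new in the local case as well. We do not identify the profile of the solution inside the remaining layers of bounded width. In particular, uniqueness and stability of the front type wave are not addressed.

The proofs rest on two inequalities of the form $v\le Cu^\theta$ and $1-u\le Cv^\theta$, up to small errors, which make each species a supersolution of a scalar KPP equation. Reduction to a scalar equation by pointwise estimates is an idea of Ducrot and Jin \cite{dj}; see also \cite{jin}. Their estimates have the form $1-u\le\delta+M_\delta v$, which determines speeds but not positions. Ours lose nothing in the growth rate and need no compactness. The use of a H\"older power to reach Bramson's correction without a comparison principle goes back to Bouin, Henderson and Ryzhik \cite{bhr}, and our logarithmic barriers follow the Dirichlet approach of \cite{hnrr}. When $s_*=s^*$, the leading edge of the predator is confined between its own front and that of the prey. The same confinement produces a $t^{1/3}$ law for branching Brownian motion with a critical barrier \cite{kesten,bbs,roberts}, and these works suggested the formula for $\um$.

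\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:red} contains the reduction to scalar inequalities and a Lyapunov estimate. Theorems~\ref{th:front} and~\ref{th:mixed} are proved in Section~\ref{sec:waves}, and Theorems~\ref{th:spread} and~\ref{th:sharp} in Section~\ref{sec:spread}.

\section{Reduction to scalar inequalities}\label{sec:red}

Fix $h>0$ such that $J_1$ and $J_2$ vanish outside $[-h,h]$; in the local case take $h=1$. The letter $C$ denotes positive constants that may change from line to line.

The semigroup $P^i_t=e^{t\cL_i}$ is the convolution with a Gaussian or with the probability measure $e^{-d_it}\sum_{n\ge0}\frac{(d_it)^n}{n!}J_i^{*n}$. It satisfies $P^i_te^{\pm\mu x}=e^{tH_i(\mu)}e^{\pm\mu x}$, and $H_i$ is even and strictly convex with $H_i(0)=0$. Since $J_i*J_i(0)>0$, the function $J_i^{*k}$ is positive on any given bounded interval when $k$ is large and even. So in both cases, for $t>0$, the kernel of $P^i_t$ dominates a positive continuous function. If $w$ is bounded and $w_t\ge\cL_iw-Kw$, then
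\begin{equation}\label{pos}
w(\cdot,t)\ge e^{-K\tau}P^i_\tau w(\cdot,t-\tau).
\end{equation}
In particular, $u$ and $v$ are positive for $t>0$.

We use the scalar comparison principle in the following standard form. Let $\Omega=\{p(t)<x<q(t),\ t_0<t\le t_1\}$, where $p,q$ are continuous or infinite. Call $[p(t)-h,p(t)]$ and $[q(t),q(t)+h]$ its \emph{margins}. Let $w$ be bounded and continuous, with $w\le0$ at $t=t_0$ and on the margins, and with $w_t\le\cL_iw+Cw$ at the points of $\Omega$ where $w>0$. Then $w\le0$ in $\Omega$. Indeed, for $\delta>0$ the function $e^{-(C+1)t}w-\delta e^{H_i(1)t}\cosh x$ cannot have a positive maximum.

As a first application, choose $z_0$ with $\nu_0:=-r_1\alpha(z_0)>0$ and $\mu_0>0$ with $H_1(\mu_0)+s\mu_0\le\nu_0$. Comparison in $\{x<st+z_0\}$ shows that every solution of \eqref{pp} with values in $[0,1]\times[0,b-1]$ satisfies
\begin{equation}\label{behind}
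u(x,t)\le e^{\mu_0(x-st-z_0)}+e^{-\nu_0t}.
\end{equation}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:holder}
Let $\{i,j\}=\{1,2\}$ and $K,\nu>0$. There are $C>0$ and $\theta\in(0,1)$ such that, if $0\le w\le1$ and $w_t\ge\cL_iw-Kw$ for $t>T$, then
\[
\int_0^{t-T}e^{-\nu\tau}P^j_\tau w(\cdot,t-\tau)\,d\tau\le Cw(\cdot,t)^\theta\qquad\text{for all }t\ge T.
\]
\end{lemma}

\begin{proof}
We first find $C_0>0$ and $\theta_0\in(0,1)$ such that
\begin{equation}\label{semi}
P^j_tf\le C_0e^{C_0t}(P^i_tf)^{\theta_0}\qquad\text{for } t>0,\ 0\le f\le1 .
\end{equation}
In the local case, let $\Gamma_i,\Gamma_j$ be the heat kernels at time $t$. H\"older's inequality gives
\[
P^j_tf\le(P^i_tf)^{\theta_0}\Big(\int_\R\big(\Gamma_j\Gamma_i^{-\theta_0}\big)^{1/(1-\theta_0)}\Big)^{1-\theta_0}.
\]
The integral does not depend on $t$, and it is finite if $\theta_0<d_i/d_j$.

In the nonlocal case, choose $k$ and $B$ with $J_j\le BJ_i^{*k}$. For every $n\ge0$,
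\[
J_j^{*n}*f\le B^nJ_i^{*kn}*f\le B^n\frac{(kn)!}{(d_it)^{kn}}\,e^{d_it}P^i_tf .
\]
The left side is at most $1$, so it is also bounded by the right side raised to the power $\theta_0:=1/(2k)$. Using $(kn)!\le k^{kn}(n!)^k$ and then the Cauchy-Schwarz inequality, we get
\[
P^j_tf\le e^{d_it}(P^i_tf)^{\theta_0}\sum_{n\ge0}\frac{(C\sqrt t)^n}{\sqrt{n!}}\le\sqrt2\,e^{(d_i+C^2)t}(P^i_tf)^{\theta_0}.
\]
This proves \eqref{semi}.

By \eqref{pos} and \eqref{semi}, $P^j_\tau w(\cdot,t-\tau)\le C_0e^{(C_0+K)\tau}w(\cdot,t)^{\theta_0}$. The left side is again at most $1$, so we may raise the right side to a power $\delta\in(0,1)$ with $\delta(C_0+K)\le\nu/2$. Integration in $\tau$ gives the lemma with $\theta=\delta\theta_0$.
\end{proof}

\begin{proposition}\label{prop:point}
Let $(u,v)$ take values in $[0,1]\times[0,b-1]$ and satisfy both lines of \eqref{pp} with ``$\ge$'' in place of ``$=$''.
\begin{enumerate}
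\item[(i)] If equality holds in the second line, then
\begin{equation}\label{vu}
v\le C_1u^{\theta_1}+(b-1)e^{-r_2t},
\end{equation}
where $C_1>0$ and $\theta_1\in(0,1)$ depend only on the coefficients of \eqref{pp}.
\item[(ii)] Let $n(t)$ be Lipschitz on $[T,\infty)$, or $n\equiv\infty$. Suppose that $u\ge\kappa>0$ for $t\ge T$ and $st+R\le x\le n(t)$, where $R\ge0$. Then for $x\in\R$ and $t\ge T$,
\begin{equation}\label{uv}
1-u\le C_2\big[v^{\theta_2}+\ep_0(x-st)+e^{-\gamma(t-T)}+e^{-\gamma(n(t)-x)}\big],
\end{equation}
where $\ep_0(z):=1-\alpha(z/2)+\min\{1,e^{-\gamma z/2}\}$. The constants $C_2,\gamma>0$ and $\theta_2\in(0,1)$ depend only on the coefficients, $\kappa$, $R$ and the Lipschitz constant of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $u$ and $v/(b-1)$ satisfy the hypothesis of Lemma~\ref{lem:holder}, with $K$ depending only on the coefficients. For (i), apply Duhamel's formula to $v_t\le\cL_2v-r_2v+r_2b(b-1)u$ and use the lemma.

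For (ii), put $w=1-u$ and $\nu=r_1\kappa$. Then
\[
w_t\le\cL_1w-r_1uw+r_1u(1-\alpha+av)\le\cL_1w-\nu w+r_1av+F,
\]
where $F:=r_1[1-\alpha(x-st)]+\nu\mathbf 1_{\{u<\kappa\}}$. Duhamel's formula and Lemma~\ref{lem:holder} give
\[
w(x,t)\le e^{-\nu(t-T)}+Cv(x,t)^{\theta_2}+\int_0^{t-T}e^{-\nu\tau}\big[P^1_\tau F(\cdot,t-\tau)\big](x)\,d\tau .
\]
Let $z=x-st$. We may assume $z\ge2R$, since otherwise \eqref{uv} holds as soon as $C_2\ge e^{\gamma R}$. Let $N$ be the Lipschitz constant of $n$, with $N=0$ if $n\equiv\infty$. If $x-z/2\le y\le n(t)-N\tau$, then $y-s(t-\tau)\ge z/2\ge R$ and $u(y,t-\tau)\ge\kappa$. As $F$ is bounded, it follows that for all $y\in\R$,
\[
F(y,t-\tau)\le r_1[1-\alpha(z/2)]+Ce^{\gamma(x-y-z/2)}+Ce^{\gamma(y-n(t)+N\tau)} .
\]
Choose $\gamma\in(0,\nu)$ with $H_1(\gamma)+\gamma N\le\nu/2$. Then the last integral is at most $C[1-\alpha(z/2)+e^{-\gamma z/2}+e^{-\gamma(n(t)-x)}]$, which proves \eqref{uv}.
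\end{proof}

\subsection{A scalar inequality}\label{sub:scalar}
Let $(\cL,H)$ be one of the pairs $(\cL_i,H_i)$, let $r>0$, and put
\[
c_0:=\min_{\mu>0}\frac{H(\mu)+r}{\mu}.
\]
We consider bounded positive functions $w$ which satisfy, for all $x\in\R$ and all large $t$,
\begin{equation}\label{K}
\begin{cases}
w_t\ge\cL w-Bw,\\
w_t\ge\cL w+w\big[r-Bw^\theta-\ep(x-st)-Be^{-\gamma t}-Be^{-\gamma(n(t)-x)}\big].
\end{cases}
\end{equation}
Here $B,\gamma>0$ and $\theta\in(0,1]$, the function $\ep$ is continuous and nonincreasing with $\ep(\infty)=0$, and $n\equiv\infty$ is allowed.

Let $q$ be a curve that is Lipschitz for large $t$. We say that $w$ \emph{persists along} $q$ if
\[
\liminf_{t\to\infty}\ \inf_{x-q(t)\in I}w(x,t)>0
\]
for every bounded interval $I$. By \eqref{pos} with $\tau=1$, it is enough to check this for one interval of positive length.

For $\mu\ge0$, define
\[
\cA_\mu W:=e^{\mu z}\cL(e^{-\mu z}W)-H(\mu)W+H'(\mu)W_z .
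\]
This equals $d\,W_{zz}$ in the local case, and $d\int J(y)e^{\mu y}[W(z-y)-W(z)+yW_z(z)]\,dy$ in the nonlocal case. By Taylor's formula,
\begin{equation}\label{taylor}
|\cA_\mu W(z)|\le C\sup_{[z-h,z+h]}|W_{zz}|,\qquad
\big|\cA_\mu W(z)-\tfrac12H''(\mu)W_{zz}(z)\big|\le C\sup_{[z-h,z+h]}|W_{zzz}| .
\end{equation}

\begin{lemma}\label{lem:pers}
Let $w$ satisfy \eqref{K}, and let $q$ be a $C^1$ curve with $q\le n$ for large $t$ and $q'(\infty)\in(s,\infty)$.
\begin{enumerate}
\item[(i)] If $q'(\infty)<c_0$, then $w$ persists along $q$.
\item[(ii)] If $w$ persists along $q$, then there are $\kappa,R>0$ such that $w\ge\kappa$ for $st+R\le x\le q(t)$ and all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a variant of the classical subsolutions of \cite{w82}. Given $c\in[0,c_0)$, let $\mu\ge0$ solve $H'(\mu)=c$, and set $3\delta:=H(\mu)+r-c\mu>0$. Let $W(z)=\cos kz+\frac12$ and $\Lambda=2\pi/(3k)$. Fix $k>0$ so small that $W\le0$ for $\Lambda\le|z|\le\Lambda+h$ and, by \eqref{taylor},
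\[
\cA_\mu W=\tfrac12H''(\mu)k^2(\tfrac12-W)+O(k^3)\ge-\delta W+\tfrac18H''(\mu)k^2\qquad\text{for }|z|\le\Lambda .
\]
For a $C^1$ curve $p$ and $\eta>0$, put $z=x-p(t)$ and $\uw=\eta e^{-\mu z}W(z)$. If $|p'-c|$ is small enough, then for $|z|\le\Lambda$,
\[
\cL\uw+r\uw-\uw_t=\eta e^{-\mu z}\big[\cA_\mu W+3\delta W+(p'-c)(W'-\mu W)\big]\ge2\delta\uw .
\]
Choose $R$ and $T$ so that the last three terms in the bracket of \eqref{K} have total size at most $\delta$ in
\[
\Omega:=\{t\ge T,\ st+R\le x\le q(t)-R\}.
\]
For all small $\eta$, the function $\uw$ is then a subsolution of the second inequality of \eqref{K} in $\Omega\cap\{|z|<\Lambda\}$. Put $M=R+\Lambda$.

For (i), take $c=q'(\infty)$ and $p=q-M$. From some time on, $|p'-c|$ is small and the strip $\{|z|\le\Lambda\}$ lies in $\Omega$. At that time $\uw\le w$ in the strip if $\eta$ is small. By comparison this remains true, so $w$ persists along $q$.

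For (ii), take $c=0$. After increasing $T$, the curve $q$ is increasing on $[T,\infty)$, and $w\ge\kappa'>0$ for $t\ge T$ and $|x-q(t)|\le M+\Lambda$. Fix a small $\eta\le2\kappa'/3$. Let $t_1$ be large and $st_1+M\le x_1\le q(t_1)-M$. Then $x_1=q(t_0)-M$ for some $t_0\in[T,t_1]$, and the rectangle $[x_1-\Lambda,x_1+\Lambda]\times[t_0,t_1]$ lies in $\Omega$. Comparison in this rectangle, with $p\equiv x_1$, gives $w(x_1,t_1)\ge3\eta/2$. For $q(t_1)-M\le x_1\le q(t_1)$ we already have $w(x_1,t_1)\ge\kappa'$.
\end{proof}

\subsection{Convergence to the co-existence state}
The next lemma is a local version of the Lyapunov argument that is applied to entire solutions in \cite{dggs}. No limit of translates is taken.

\begin{lemma}\label{lem:lyap}
For all $\kappa,\eta>0$ there is $R>0$ with the following property. Let $(u,v)$ solve \eqref{pp} with values in $[0,1]\times[0,b-1]$, and let $t_0\ge R$ and $x_0-st_0\ge R$. If $u,v\ge\kappa$ on $Q:=[x_0-R,x_0+R]\times[t_0-R,t_0]$, then $|u-u_*|+|v-v_*|\le\eta$ at $(x_0,t_0)$.
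\end{lemma}

\begin{proof}
Let $E=E_1+E_2$, where
\[
E_1=\frac b{r_1}\Big(u-u_*-u_*\ln\frac u{u_*}\Big),\qquad E_2=\frac a{r_2}\Big(v-v_*-v_*\ln\frac v{v_*}\Big).
\]
On $Q$, the function $E$ is bounded above and below by positive multiples of $(u-u_*)^2+(v-v_*)^2$. By convexity, $\frac b{r_1}(1-u_*/u)\cL_1u\le\cL_1E_1$, and similarly for $v$. The terms in $(u-u_*)(v-v_*)$ cancel, so for $|x-x_0|\le R-h$ we obtain
\begin{align}
E_t&\le\cL_1E_1+\cL_2E_2-b(u-u_*)^2-a(v-v_*)^2+b(u-u_*)(\alpha-1)\notag\\
&\le\cL_1E_1+\cL_2E_2-\nu E+b[1-\alpha(x-st)],\label{ent}
\end{align}
with $\nu=\nu(\kappa)>0$.

Let $h\le\Lambda\le R/6$. Take a smooth function $0\le\chi\le1$, equal to $1$ for $|x-x_0|\le\Lambda$ and to $0$ for $|x-x_0|\ge2\Lambda$, with $|\chi''|\le C\Lambda^{-2}$. The operators $\cL_i$ are symmetric, and $\int|\cL_i\chi|\le C/\Lambda$. Hence $I(t):=\int\chi E\,dx$ satisfies
\[
I'\le-\nu I+C\Lambda^{-1}+C\Lambda[1-\alpha(R/2)].
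\]
Therefore, for $t_0-R/2\le t\le t_0$,
\[
I(t)\le C\delta,\qquad\text{where }\delta:=\Lambda^{-1}+\Lambda e^{-\nu R/2}+\Lambda[1-\alpha(R/2)].
\]
We can make $\delta$ arbitrarily small by choosing first $\Lambda$ and then $R$.

In the nonlocal case, $\cL_iE_i(x_0,t)\le d_i\|J_i\|_\infty I(t)$. So \eqref{ent} gives $E_t\le-\nu E+C\delta$ at $x=x_0$ on this time interval, and $E(x_0,t_0)\le C\delta$. In the local case, parabolic estimates bound $E_x(\cdot,t_0)$, so $E(x_0,t_0)\le C\sqrt\delta$.
\end{proof}

\section{Forced waves}\label{sec:waves}

We insert the estimates of Proposition~\ref{prop:point} into the nonlinearity. The modified system has lower solutions for all parameter values, and the modification turns out to be inactive.

\subsection{A modified system}
Fix $\mu>0$ with $H_i(\mu)<s\mu$ for $i=1,2$, and let $Y(\xi):=\max\{0,1-e^{-\mu\xi}\}$. With $C_1,\theta_1$ from \eqref{vu}, set
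\[
g_1(\xi,\phi,\psi):=r_1\big[\alpha(\xi)-\phi-a\min\{\psi,C_1\phi^{\theta_1}\}\big].
\]
Choose $\kappa_1\in(0,1)$ and $R_1>0$ such that $g_1\ge0$ whenever $\phi\le\kappa_1$ and $\xi\ge R_1$. Let $\uphi:=\kappa_1Y(\cdot-R_1)$.

Next let $C_2,\theta_2,\ep_0$ be given by Proposition~\ref{prop:point}(ii) for $R=R_1+1$, $\kappa=\uphi(R_1+1)$ and $n\equiv\infty$. Set
\[
g_2(\xi,\phi,\psi):=r_2\big[b-1-\psi-b\min\{1-\phi,\ C_2\psi^{\theta_2}+C_2\ep_0(\xi)\}\big].
\]
Choose $\kappa_2\in(0,v_*)$ and $R_2$ such that $g_2\ge0$ whenever $\psi\le\kappa_2$ and $\xi\ge R_2$. Let $\upsi:=\kappa_2Y(\cdot-R_2)$.

Take $\beta>0$ so large that $\phi(\beta+g_1)$ is nondecreasing in $\phi$ and $\psi(\beta+g_2)$ is nondecreasing in $\psi$, on $\R\times[0,1]\times[0,b-1]$. On bounded continuous functions, the inverse of $\beta-s\partial_\xi-\cL_i$ is the positive operator
\[
\cG_if(\xi)=\int_0^\infty e^{-\beta t}(P^i_tf)(\xi+st)\,dt ,
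\]
and $\|(\cG_if)'\|_\infty\le C\|f\|_\infty$. On the convex set
\[
\Gamma:=\{(\phi,\psi)\in C(\R)^2:\ \uphi\le\phi\le1,\ 0\le\psi\le b-1\},
\]
with the topology of locally uniform convergence, define
\[
\cT=(\cT_1,\cT_2):=\big(\cG_1[\phi(\beta+g_1)],\ \cG_2[\psi(\beta+g_2)]\big).
\]
This map is continuous. Its image is uniformly Lipschitz, hence relatively compact.

We have $\cG_ie^{-\ld\xi}=e^{-\ld\xi}/(\beta+s\ld-H_i(\ld))$ whenever the denominator is positive. In particular $\beta\cG_i1=1$ and $\beta\cG_iY\ge Y$. Also $g_1\le r_1(1-\phi)$ and $g_2\le r_2(b-1-\psi)$. By the choice of $\beta$, it follows that $\cT(\Gamma)\subset\Gamma$, and that on $\Gamma$
\begin{align}
\psi\ge\delta\upsi\ &\Longrightarrow\ \cT_2(\phi,\psi)\ge\delta\upsi &&\text{for }0<\delta\le1,\label{invlow}\\
\psi\le Ae^{-\ld_*\xi}\ &\Longrightarrow\ \cT_2(\phi,\psi)\le Ae^{-\ld_*\xi} &&\text{for }A\ge0,\text{ if }s\ge s_* .\label{invup}
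\end{align}

\subsection{Limits of wave tails}

\begin{lemma}\label{lem:tails}
Every fixed point $(\phi,\psi)\in\Gamma$ of $\cT$ with $\psi\not\equiv0$ is a forced wave. Either it is of mixed front-pulse type, or it is of front type and $\psi\ge\upsi$.
\end{lemma}

\begin{proof}
Both components are positive, and $-s\phi'=\cL_1\phi+\phi g_1$, $-s\psi'=\cL_2\psi+\psi g_2$. The modified growth rates are at least as large as the original ones, so Proposition~\ref{prop:point}(ii) applies to $(\phi,\psi)(x-st)$. Letting $t\to\infty$ with $x-st$ fixed, we obtain
\begin{equation}\label{wuv}
1-\phi\le C_2(\psi^{\theta_2}+\ep_0).
\end{equation}
Hence the second equation of \eqref{tws} holds. Now Proposition~\ref{prop:point}(i) applies and gives $\psi\le C_1\phi^{\theta_1}$, so the first equation holds too. By \eqref{behind}, $\phi(-\infty)=0$, and therefore $\psi(-\infty)=0$.

If $\psi(\infty)=0$, then $\phi(\infty)=1$ by \eqref{wuv}. Otherwise $\psi$ stays away from $0$ along a sequence $\xi_k\to\infty$. Since $\psi$ is Lipschitz, \eqref{pos} yields $\delta\in(0,1]$ such that $\psi\ge\delta\kappa_2$ on $[\xi_k,\xi_k+h]$ for all large $k$.

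We claim that $\psi\ge\delta\upsi$. If not, then for large $k$ the function $\psi-\delta\upsi$ has a negative minimum over $[R_2-h,\xi_k+h]$, attained in $(R_2,\xi_k)$. At that point $\psi<\kappa_2$, so
\[
\cL_2\psi+s\psi'=-\psi g_2\le0,\qquad\text{while}\qquad\cL_2\upsi+s\upsi'>0 .
\]
This is impossible at a minimum, and the claim follows. Lemma~\ref{lem:lyap} now gives $(\phi,\psi)(\infty)=(u_*,v_*)$. As $v_*>\kappa_2$, the argument can be repeated with $\delta=1$.
\end{proof}

\subsection{Existence and non-existence}

\begin{proof}[Proof of Theorem~\ref{th:front}]
By \eqref{invlow} and the Schauder-Tychonoff theorem, $\cT$ has a fixed point in $\Gamma\cap\{\psi\ge\upsi\}$. It is a wave of front type by Lemma~\ref{lem:tails}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Let $s\ge s_*$. Fix $\xi_0>R_2$ and $0<\eta<\upsi(\xi_0)$. Put
\[
e_\sigma(\xi):=\min\Big\{b-1,\frac{\sigma}{1-\sigma}e^{-\ld_*\xi}\Big\}\quad\text{for }0\le\sigma<1,\qquad e_1:=b-1 .
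\]
These functions are uniformly Lipschitz, and they depend continuously on $\sigma\in[0,1]$ in the locally uniform topology. Let $\Pi$ be the projection of $\R$ onto $[0,1]$. For $\delta\in(0,1]$, the Schauder-Tychonoff theorem gives a fixed point in $\Gamma\times[0,1]$ of
\[
(\phi,\psi,\sigma)\longmapsto\Big(\cT_1(\phi,\psi),\ \min\big\{e_\sigma,\max\{\cT_2(\phi,\psi),\delta\upsi\}\big\},\ \Pi\big(\sigma+\eta-\psi(\xi_0)\big)\Big).
\]

If $\sigma=0$, then $\psi\equiv0$ and $\Pi(\eta)=0$, which is false. If $\sigma=1$, then $\psi(\xi_0)\le\eta$ and $\psi\ge\delta\upsi$. By \eqref{invlow}, $(\phi,\psi)$ is then a fixed point of $\cT$, and Lemma~\ref{lem:tails} gives $\psi(\xi_0)\ge\upsi(\xi_0)>\eta$, a contradiction. Hence $0<\sigma<1$, which forces $\psi(\xi_0)=\eta$.

Since $\psi\le e_\sigma$, \eqref{invup} gives $\cT_2(\phi,\psi)\le e_\sigma$. Consequently $0\le\psi-\cT_2(\phi,\psi)\le\delta\kappa_2$. Letting $\delta\to0$ along a subsequence, we obtain a fixed point of $\cT$ with $\psi(\xi_0)=\eta<\upsi(\xi_0)$. By Lemma~\ref{lem:tails} it is a wave of mixed type. Different values of $\eta$ give different waves.

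Conversely, let $(\phi,\psi)$ be a wave of mixed type. Then $\psi(x-st)$ satisfies \eqref{K} with $\cL=\cL_2$, $r=r_2(b-1)$, $\theta=1$, $n\equiv\infty$ and $\ep(z)=r_2b\sup_{\xi\ge z}|1-\phi(\xi)|$. If $s<s_*$, Lemma~\ref{lem:pers}(i) shows that it persists along $ct$ for $c\in(s,s_*)$. This contradicts $\psi(\infty)=0$.
\end{proof}

\section{Spreading dynamics}\label{sec:spread}

We return to the notation of \S\ref{sub:scalar}. Let $\ld$ be the minimizer in the definition of $c_0$, so that $H(\ld)+r=c_0\ld$ and $H'(\ld)=c_0$. Set
\[
D:=\tfrac12H''(\ld),\qquad m(t):=c_0t-\frac3{2\ld}\ln t,\qquad L(t):=\Big(\frac{3\pi^2D}{\ld}\,t\Big)^{1/3}.
\]
The constant in $L$ is chosen so that
\begin{equation}\label{Lode}
\ld L'=\pi^2DL^{-2}.
\end{equation}
Let $p$ be a curve with $p'=c_0-\omega(t)$, and let $z=x-p(t)$. A direct computation gives
\begin{equation}\label{P}
(\partial_t-\cL-r)\big[e^{-\ld z}W(z,t)\big]=e^{-\ld z}\,\cP W,\qquad
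\cP W:=W_t-\cA_\ld W+\omega\,(W_z-\ld W).
\end{equation}
We need two pairs of barriers for $\cP$: one for a free front, and one for a front confined to a corridor of width $L$.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}
\item[(a)] Let $\omega=3/(2\ld t)$. Write $y=z/\sqrt t$, $G=e^{-y^2/(4D)}$ and $\rho=(1+y^2)^{-2}$. There are $K,N\ge2$ such that the functions
\[
V^\pm:=(z\mp KN)\,G\pm K\rho
\]
satisfy $\pm\cP V^\pm\ge\rho/t$ for all $z\in\R$ and all large $t$.
\item[(b)] Let $\omega=L'+\beta/t$ with $\beta\ge0$, and let $S:=\frac L\pi\sin\frac{\pi z}L$. There is $K\ge2$ such that $\cP(S+K)\le0\le\cP(S-K)$ for $|z|\le2L$ and all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cP_0:=\partial_t-D\partial_z^2-\frac3{2t}$. Let $f(y)$ be a function whose first three derivatives are $O(\rho)$. By \eqref{taylor}, $|(\cP-\cP_0)f(y)|\le Ct^{-3/2}\rho$ for $t\ge1$. Since $t^{-3/2}zG$ solves the heat equation with diffusivity $D$, we have $\cP_0(zG)=0$. Writing $zG=\sqrt t\,yG$, we get
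\[
|\cP(zG)|\le C\rho/t .
\]
Next, $\cP_0f(y)=t^{-1}\mathcal Mf$, where $\mathcal Mf:=-Df''-\frac y2f'-\frac32f$. We have $\mathcal MG=-G$, and $\mathcal M\rho/\rho\to\frac12$ as $|y|\to\infty$. Hence $\mathcal M(\rho-NG)\ge\rho/4$ on $\R$ if $N$ is large, and then
\[
\cP(\rho-NG)\ge\rho/(8t)
\]
for large $t$. As $V^\pm=zG\pm K(\rho-NG)$, it remains to take $K$ large.

(b) For $|z|\le2L$ we have $S_t=O(L^{-2})$. For all $z$ we have $|S_z|\le1$, $S_{zz}=-\pi^2L^{-2}S$ and $|S_{zzz}|\le\pi^2L^{-2}$. Also $\omega$ and $S/t$ are $O(L^{-2})$. By \eqref{taylor} and \eqref{Lode},
\[
\cP S=(\pi^2DL^{-2}-\ld L')S+O(L^{-2})=O(L^{-2}).
\]
Since $\cP1=-\ld\omega\le-\pi^2DL^{-2}$, any large $K$ will do.
\end{proof}

\subsection{Extinction}

\begin{lemma}\label{lem:upper}
Let $w\ge0$ be bounded, with $w(\cdot,0)$ compactly supported. Suppose that $w_t\le\cL w+(r-f)w$, where $f=f(x,t)\ge0$.
\begin{enumerate}
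\item[(i)] We have $w\to0$ on $\zone m\infty$.
\item[(ii)] Suppose that $f\ge g(t)$ for $x\le(c_0+1)t$, where $g\ge0$ is continuous and nonincreasing with $\int^\infty g=\infty$. Then $w\to0$ on $\zone{m-\zeta}\infty$ for some function $\zeta(t)\to\infty$.
\item[(iii)] Let $n(t)=c_0t-\beta\ln t$ with $\beta\ge0$. Suppose that $f\ge f_0$ for $x\ge n(t)+M_0$ and large $t$, with constants $f_0>0$ and $M_0$. Then $w\to0$ on $\zone{n-L}\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find a curve $p$, a number $z_0>0$ and a function $W$ such that, for all $t$ beyond some $T$,
\begin{equation}\label{super}
\begin{gathered}
\cP W+fW\ge0\ \text{ for }z>z_0+h,\qquad W\ge1\ \text{ on }[z_0,z_0+h],\\
C^{-1}(1+z)^{-4}\le W\le C(1+z)\ \text{ for }z\ge z_0 .
\end{gathered}
\end{equation}
This suffices. Indeed, $w\le Ce^{-2\ld x+(H(2\ld)+r)t}$ by comparison. So for large $A$, the inequality $w\le Ae^{-\ld z}W$ holds for $z\ge z_0$ at time $T$, and on the margin $[z_0,z_0+h]$ at all later times. By \eqref{P} and comparison it holds for all $z\ge z_0$ and $t\ge T$. Thus $w\to0$ on $\zone p\infty$.

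(i) Take $p=m$, $W=V^+$ and $z_0=KN$.

(ii) Keep $W$ and $z_0$, and take $p=m-\zeta$ with
\[
\zeta(t)=\delta\int_1^t\min\{g(\tau),1/\tau\}\,d\tau,\qquad0<\delta\le1/\ld .
\]
If $g(t_k)\ge1/t_k$ along a sequence $t_k\to\infty$, then each interval $[t_k/2,t_k]$ contributes at least $\delta/2$ to $\zeta$. Otherwise the integrand is eventually equal to $g$. In both cases $\zeta\to\infty$.

The new frame adds $\zeta'$ to $\omega$, so Lemma~\ref{lem:barrier}(a) gives
\[
\cP W+fW\ge\rho/t+\zeta'W_z+(f-\ld\zeta')W .
\]
We have $|W_z|\le C\rho$. For $z\le t$ we have $f\ge g\ge\ld\zeta'$, while for $z\ge t$ we have $W\le y^2G+K\rho\le C\rho$. The right side is therefore at least $(1-C\delta)\rho/t$, which is positive for small $\delta$.

(iii) Let $\chi\in C^2(\R)$ be nondecreasing, with $\chi(\tau)=0$ for $\tau\le-1$ and $\chi(\tau)=\tau$ for $\tau\ge1$. Take $S$ and $K$ from Lemma~\ref{lem:barrier}(b), and let $z_0=K+2$. For $R\ge K+2$, set $p=n-L+M_0+2R+h$ and
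\[
W=\begin{cases}
S-K, & z\le L/2,\\
R-K+\chi(S-R), & L/2\le z\le L,\\
R-K, & z\ge L.
\end{cases}
\]
For large $t$, the three formulas agree near the junctions, and the bounds on $W$ in \eqref{super} hold.

On $[L/2,L]$ we have $S\ge\frac2\pi(L-z)$. Hence $W=S-K$ for $z\le L-2R$, and $\cP W\ge0$ for $z_0+h<z\le L-2R-h$. If $z\ge L-2R-h$, then $x\ge n(t)+M_0$, so $f\ge f_0$; moreover $W\ge R-K$. The derivatives $W_t,W_z,W_{zz}$ are bounded for $z\ge z_0$, independently of $R$. By \eqref{taylor}, in this region
\[
\cP W+fW\ge-C+(f_0-\ld\omega)(R-K)\ge0,
\]
provided that first $R$ and then $t$ are large. Since $p-(n-L)$ is constant, (iii) follows.
\end{proof}

\subsection{Survival}

\begin{lemma}\label{lem:lower}
Let $w$ satisfy \eqref{K}, with $s<c_0$ and $\int^\infty\ep<\infty$.
\begin{enumerate}
\item[(i)] If $\liminf_{t\to\infty}n(t)/t>c_0$, then $w$ persists along $m$.
\item[(ii)] If $n(t)=c_0t-\beta\ln t$ with $\beta\ge0$, then $w$ persists along $n-L$.
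\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\sigma<\min\{\theta\ld,\gamma\}$. We work in a strip $-R<z<Z(t)$, where $z=x-p(t)$, and use the correctors
\[
E_1:=e^{-\sigma(z+R+h)},\qquad E_2:=e^{-\sigma(Z+h-z)} .
\]
With the notation of Lemma~\ref{lem:barrier}(a) and (b) respectively, we take
\[
\begin{array}{lllll}
\text{in case (i):} & p=m, & R=KN+3, & Z=t^{2/3}, & W=V^-+E_1;\\[2pt]
\text{in case (ii):} & p=n-L-M, & R=K+3, & Z=L+R, & W=S+K+E_1+E_2 .
\end{array}
\]
The constant $M$ will be chosen below. Neither $W$ nor $\cP$ depends on it.

For large $t$ we have $W\ge1$ on $[0,1]$, and $W\le0$ on both margins of the strip. To check the latter, note that each corrector is at most $1$ there. On the left margin in case (i), and on both margins in case (ii), the remaining part of $W$ is at most $-3+o(1)$. On the right margin in case (i), the term $-K\rho$ is of order $t^{-2/3}$, while the other terms decay faster than any power of $t$.

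By the strict convexity of $H$, there is $\nu>0$ such that
\[
\cA_\ld e^{\mp\sigma z}=\big[H(\ld\pm\sigma)-H(\ld)\mp\sigma H'(\ld)\big]e^{\mp\sigma z}\ge\nu e^{\mp\sigma z}.
\]
As $\omega\ge0$, $Z'\ge0$ and $\sigma<\ld$, this gives $\cP E_j\le-\nu E_j$ for $j=1,2$. So for large $t$, Lemma~\ref{lem:barrier} yields in the strip
\begin{equation}\label{gain}
\cP W\le-\nu E_1\quad\text{in case (i)},\qquad \cP W\le-\nu(E_1+E_2)\quad\text{in case (ii)}.
\end{equation}

We now absorb the error terms of \eqref{K}. In case (ii), we have $W\le C(1+Z-z)$ in the strip, and $n-x=Z-z+M-R$. Since $\sigma<\gamma$, we can fix $M$ so large that
\begin{equation}\label{right}
Be^{-\gamma(n-x)}W\le\nu E_2 .
\end{equation}
In both cases, $x-st\ge(c_0-s)t/2$ in the strip for large $t$. So for large $T$ there is a continuous integrable function $g$ on $[T,\infty)$ which bounds $\ep(x-st)+Be^{-\gamma t}$ in the strip. In case (i), $n-x$ grows at least linearly in the strip, and we include $Be^{-\gamma(n-x)}$ in this sum. Set
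\[
\uw:=\eta\,\exp\Big(-\int_T^tg\Big)\,e^{-\ld z}W .
\]
In the strip, $W\le C(1+R+z)$. Since $\sigma<\theta\ld$, for small $\eta$ we have, wherever $W>0$,
\begin{equation}\label{left}
B\uw^\theta W\le C\eta^\theta(1+R+z)^{1+\theta}e^{-\theta\ld z}\le\nu E_1 .
\end{equation}

By \eqref{P} and \eqref{gain}--\eqref{left}, $\uw$ is a subsolution of the second inequality of \eqref{K} at the points of the strip where it is positive. Decrease $\eta$ so that $\uw\le w$ in the strip at time $T$. By comparison, $\uw\le w$ in the strip for all $t\ge T$. As $\int_T^\infty g<\infty$, the function $w$ stays away from $0$ for $0\le z\le1$. Thus $w$ persists along $p$, and hence along any translate of $p$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:spread} and~\ref{th:sharp}}
We apply the scalar lemmas to $u$ with $(\cL,r)=(\cL_1,r_1)$, so that $(c_0,m)=(s^*,m^*)$. We apply them to $v$ with $(\cL,r)=(\cL_2,r_2(b-1))$, so that $(c_0,m)=(s_*,m_*)$.

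\medskip\noindent\emph{Step 1: vanishing.}
Lemma~\ref{lem:upper} applies to $u$ with $f=r_1[1-\alpha(x-st)]$, and to $v$ with $f=r_2b(1-u)$. Hence $u\to0$ on $\zone{m^*}\infty$ and $v\to0$ on $\zone{m_*}\infty$. By \eqref{behind}, $u\to0$ on $\zone{-\infty}{st}$. By \eqref{vu}, $v\to0$ on $\zone{-\infty}{st}$ and on $\zone{m^*}\infty$ as well.

If $s\ge s^*$, then $st-m^*(t)\to\infty$, so the two regions overlap and $u,v\to0$ uniformly. In the same way, $v\to0$ uniformly if $s\ge s_*$.

If $s_*=s^*$, choose $M_0$ such that $u\le1/2$ for $x\ge m^*(t)+M_0$ and large $t$. Then Lemma~\ref{lem:upper}(iii) applies to $v$ with $n=m^*$ and $f_0=r_2b/2$, and $n-L=\um$. We conclude that $v\to0$ on $\zone\um\infty$, whatever the order of $s_*$ and $s^*$.

If \eqref{int} fails, Lemma~\ref{lem:upper}(ii) applies to $u$ with $g(t)=r_1[1-\alpha((s^*+1)t)]$. This proves the last assertion of Theorem~\ref{th:sharp}.

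\medskip\noindent\emph{Step 2: survival of the prey.}
Let $s<s^*$. By \eqref{vu}, $u$ satisfies \eqref{K} with $n\equiv\infty$ and $\ep=r_1(1-\alpha)$. For Theorem~\ref{th:spread}, let $q_1(t)=ct$ with $s<c<s^*$. For Theorem~\ref{th:sharp}, let $q_1=m^*$. Then $u$ persists along $q_1$, by Lemma~\ref{lem:pers}(i) or Lemma~\ref{lem:lower}(i) respectively. By Lemma~\ref{lem:pers}(ii), $u\ge\kappa>0$ for $st+R\le x\le q_1(t)$ and large $t$. So \eqref{uv} holds with $n=q_1$.

If $s\ge s_*$, then $v\to0$ uniformly, and \eqref{uv} gives $u\to1$ on $\zone{st}{q_1}$. This proves Theorem~\ref{th:spread}(ii) and Theorem~\ref{th:sharp}(i). If $s<s_*\le s^*$ and \eqref{int} holds, then \eqref{uv} and Step~1 give $(u,v)\to(1,0)$ on $\zone\um{m^*}$.

\medskip\noindent\emph{Step 3: survival of the predator.}
Let $s<\uns$. The growth rate of the predator is $r_2(b-1)-r_2b(1-u)-r_2v$. By \eqref{uv}, $v$ therefore satisfies \eqref{K} with $n=q_1$ and $\ep=r_2bC_2\ep_0$. Under \eqref{int}, this function $\ep$ is integrable at $+\infty$.

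For Theorem~\ref{th:spread}(iii) we have $s<c<\uns$, and $v$ persists along $q_2(t):=ct$ by Lemma~\ref{lem:pers}(i). For Theorem~\ref{th:sharp}(ii), $v$ persists along $q_2:=\um$. This follows from Lemma~\ref{lem:lower}(i) if $s_*<s^*$, from Lemma~\ref{lem:lower}(ii) if $s_*=s^*$, and from Lemma~\ref{lem:pers}(i) if $s_*>s^*$.

\medskip\noindent\emph{Step 4: convergence.}
For large $t$ we have $q_2\le q_1$. By Step~2 and Lemma~\ref{lem:pers}(ii), there are $\kappa,R_0,T>0$ such that $u,v\ge\kappa$ in
\[
\{t\ge T,\ st+R_0\le x\le q_2(t)\}.
\]
Given $\eta>0$, take $R$ from Lemma~\ref{lem:lyap}. Since $q_2$ is Lipschitz, there is $R'\ge R$ such that the rectangle $Q$ of that lemma lies in this set whenever $t_0$ is large and $st_0+R'\le x_0\le q_2(t_0)-R'$. At all such points $|u-u_*|+|v-v_*|\le\eta$. Hence $(u,v)\to(u_*,v_*)$ on $\zone{st}{q_2}$, and both theorems are proved. \qed

\begin{thebibliography}{99}

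\bibitem{bdnz} H. Berestycki, O. Diekmann, C.J. Nagelkerke, P.A. Zegeling, \emph{Can a species keep pace with a shifting climate?}, Bull. Math. Biol. 71 (2009), 399--429.

\bibitem{bbs} J. Berestycki, N. Berestycki, J. Schweinsberg, \emph{Critical branching Brownian motion with absorption: survival probability}, Probab. Theory Related Fields 160 (2014), 489--520.

\bibitem{bhr} E. Bouin, C. Henderson, L. Ryzhik, \emph{The Bramson logarithmic delay in the cane toads equations}, arXiv:1610.03285.

\bibitem{bramson} M. Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. 44 (1983), no. 285.

\bibitem{cgg} W. Choi, T. Giletti, J.-S. Guo, \emph{Persistence of species in a predator-prey system with climate change and either nonlocal or local dispersal}, J. Differential Equations 302 (2021), 807--853.

\bibitem{dggs} A. Ducrot, T. Giletti, J.-S. Guo, M. Shimojo, \emph{Asymptotic spreading speeds for a predator-prey system with two predators and one prey}, Nonlinearity 34 (2021); arXiv:2007.02568.

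\bibitem{dgm} A. Ducrot, T. Giletti, H. Matano, \emph{Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1907.02592.

\bibitem{dj} A. Ducrot, Z. Jin, \emph{Spreading speeds for time heterogeneous prey-predator systems with diffusion}, Nonlinear Anal. Real World Appl. 74 (2023).

\bibitem{graham} C. Graham, \emph{The Bramson correction for integro-differential Fisher-KPP equations}, Commun. Math. Sci. 20 (2022); arXiv:2005.04524.

\bibitem{ghw} J.-S. Guo, F. Hamel, C.-C. Wu, \emph{Forced waves for a three-species predator-prey system with nonlocal dispersal in a shifting environment}, arXiv:2202.08089.

\bibitem{hnrr} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media 8 (2013), 275--289.

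\bibitem{jin} Z. Jin, \emph{Spreading speeds for prey-predator systems in a shifting environment: a short proof}, arXiv:2606.14059.

\bibitem{kesten} H. Kesten, \emph{Branching Brownian motion with absorption}, Stochastic Process. Appl. 7 (1978), 9--47.

\bibitem{lamlee} K.-Y. Lam, R. Lee, \emph{Asymptotic spreading of predator-prey populations in a shifting environment}, arXiv:2403.12249.

\bibitem{lamwu} K.-Y. Lam, C.-H. Wu, \emph{On the logarithmic correction of transition fronts in shifting environments}, arXiv:2509.11521.

\bibitem{lbsf} B. Li, S. Bewick, J. Shang, W.F. Fagan, \emph{Persistence and spread of a species with a shifting habitat edge}, SIAM J. Appl. Math. 74 (2014), 1397--1417.

\bibitem{lwz} W.-T. Li, J.-B. Wang, X.-Q. Zhao, \emph{Spatial dynamics of a nonlocal dispersal population model in a shifting environment}, J. Nonlinear Sci. 28 (2018), 1189--1219.

\bibitem{roberts} M.I. Roberts, \emph{Fine asymptotics for the consistent maximal displacement of branching Brownian motion}, Electron. J. Probab. 20 (2015).

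\bibitem{tlrx} W. Tao, W.-T. Li, S. Ruan, W.-B. Xu, \emph{Propagation dynamics for nonlocal dispersal predator-prey systems in shifting habitats: a Hamilton-Jacobi approach}, arXiv:2604.14573.

\bibitem{w82} H.F. Weinberger, \emph{Long-time behavior of a class of biological models}, SIAM J. Math. Anal. 13 (1982), 353--396.

\bibitem{zy} M. Zhao, R. Yuan, \emph{Persistence of solutions in a nonlocal predator-prey system with a shifting habitat}, arXiv:2306.00649.

\end{thebibliography}

\end{document}
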